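\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Res}{Res}

\title{A Short Proof of the Holonomic Rank Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a generalized flag variety of dimension $n$, and $f$ any anticanonical section. We give a short proof that the local solutions at $f$ of the tautological system of $X$ correspond bijectively to the $n$-dimensional homology classes of $X-\{f=0\}$. This is the rank formula of Bloch, Huang, Lian, Srinivas and Yau, without their surjectivity hypothesis; in this generality it is due to Huang, Lian and Zhu. The proof reads the Taylor coefficients of a solution as the moments of a functional on holomorphic $n$-forms, and shows that the functional kills exact forms. It uses Cartan's Theorem B and no theory of D-modules.
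\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be an $n$-dimensional projective homogeneous space of a connected complex semisimple group $G$, and put $V^*=\Gamma(X,\omega_X^{-1})$. The anticanonical bundle is very ample, so $X\subset\PP V$. Let $\hat X\subset V$ be the cone over $X$, and $I\subset\Sym V^*$ its ideal. An element $x\in\fg$ gives a vector field on $X$. We write $\iota_x$ and $L_x$ for contraction and Lie derivative along this field. Then $\fg$ acts on $V^*$ by $xg=L_xg$, and on $\Sym V^*$ by derivations.

For $h\in V^*$, let $\partial_h$ be the derivative on $V^*$ in the direction $h$. Extending multiplicatively, each $p\in\Sym V^*$ gives a constant coefficient operator $p(\partial)$. For a function $u$ on $V^*$ we also put
$$
(\theta_xu)(g)=du_g(xg),\qquad (Eu)(g)=du_g(g).
$$

\begin{defn}\cite{LSY}\cite{LY}
The tautological system $\tau(\hat X,V,G\times\G_m,(0;1))$ consists of the equations
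\begin{align}
(E+1)u&=0,\label{euler}\\
p(\partial)u&=0\qquad(p\in I),\label{ideal}\\
\theta_xu&=0\qquad(x\in\fg).\label{symmetry}
\end{align}
We denote by $\Sol_f$ the space of holomorphic germs at $f\in V^*$ that satisfy them.
\end{defn}

In the notation of \cite{BHLSY}, $\theta_x=-Z(x)$ and $E=Z(1)$.

The system was designed to annihilate period integrals. Let $Y_g\subset X$ be the zero locus of $g\in V^*$. The reciprocal $1/g$ is a nowhere vanishing holomorphic $n$-form on $X-Y_g$. An $n$-cycle $\gamma$ in $X-Y_f$ has compact support, so it avoids $Y_g$ for $g$ near $f$, and
$$
\Pi_\gamma(g)=\int_\gamma\frac1g
$$
is a holomorphic germ at $f$. By Stokes' theorem the germ depends only on the homology class of $\gamma$. It lies in $\Sol_f$ \cite{LSY}\cite{LY}, and the question is whether there are any other solutions.

Here is what is known. Bloch, Huang, Lian, Srinivas and Yau conjectured that $\dim\Sol_f=\dim H^n_{dR}(X-Y_f)$ for all $f$. Their main theorem \cite[Theorem 1.4]{BHLSY} proves this when the maps
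\begin{equation}\label{hypothesis}
\fg\otimes\Gamma(X,\omega_X^{-r})\to\Gamma(X,T_X\otimes\omega_X^{-r}),\qquad r\geq0,
\end{equation}
are onto. They use regular holonomicity to identify $\Sol_f$ with the dual of a Lie algebra homology group, and then pass to $X-Y_f$ through a twisted de Rham complex on the cone and a spectral sequence. Huang, Lian and Zhu \cite[\S2]{HLZ} removed the hypothesis, in the simplest earlier proof known to us. They express the system as a direct image of a regular holonomic D-module, and compute its solutions with the Riemann--Hilbert correspondence and the perverse $t$-structure. G\"orlach, Reichelt, Sevenheck, Steiner and Walther \cite{GRSSW} treat other line bundles, using mixed Hodge modules. The last two papers also describe the D-module itself, which we do not attempt.

We give a direct proof of the following statement.

\begin{thm}\label{main}
For every $X$ as above and every $f\in V^*$, the map
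$$
H_n(X-Y_f,\C)\to\Sol_f,\qquad\gamma\mapsto\Pi_\gamma
$$
is an isomorphism. In particular, $\dim\Sol_f=\dim H^n_{dR}(X-Y_f)$.
\end{thm}

Here $H_{dR}$ is the de Rham cohomology of the manifold, with complex coefficients. Algebraic de Rham cohomology and formal solutions give the same answer (Corollary \ref{formal}). As in \cite{BHLSY}, the theorem yields the completeness conjecture of Hosono, Lian and Yau \cite{HLY}.

\begin{cor}\label{complete}
If $Y_f$ is smooth, the period integrals of the CY hypersurfaces near $Y_f$ span a subspace of $\Sol_f$ of codimension $\dim H^n(X)_{prim}$. For $X=\PP^n$ they span $\Sol_f$.
\end{cor}

The proof of the theorem inverts the map $\gamma\mapsto\Pi_\gamma$. The derivatives of $\Pi_\gamma$ at $f$ are, up to factorials and signs, the integrals over $\gamma$ of the forms $p/f^{k+1}$. For an arbitrary solution $u$, we take this as the definition of an ``integral'' $\lambda_u$. Equation \eqref{euler} makes the definition consistent, and convergence of $u$ makes $\lambda_u$ continuous. Equation \eqref{ideal} makes it a functional on the holomorphic $n$-forms of $X-Y_f$. Equation \eqref{symmetry} makes it vanish on exact forms, so that it is integration over a cycle. Beyond calculus and basic topology, we need only Cartan's Theorem B and the open mapping theorem.

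The separate ingredients have precedents. Solutions are treated as functionals on the coordinate ring in \cite[\S2]{BHLSY}, following \cite{Adolphson}. The substitution $p\mapsto(-1)^kk!\,p/f^{k+1}$ and its compatibility with $\fg$ appear, for D-modules, in \cite[\S2]{HLZ}. The correspondence between germs and analytic functionals is the classical Fantappi\`e--Martineau duality \cite{APS}, which Henkin and Polyakov \cite{HP} apply to the constant coefficient equations attached to a projective variety. Writing exact forms as sums of Lie derivatives is a version of Griffiths' reduction \cite{Griffiths}, used for flag varieties in \cite[\S2]{HLYY}. Our contribution is to combine these on the space of \emph{holomorphic} forms of the Stein manifold $X-Y_f$. One then never has to prove that a formal solution converges, or to compare algebraic with analytic cohomology. This is why regularity, the Riemann--Hilbert correspondence and resolution of singularities are not needed for Theorem \ref{main}.

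\section{Solution sheaf and analytic functionals}

If $f=0$, then $X-Y_f$ is empty. Also $\Sol_f=0$, because $E+1$ multiplies the degree $k$ part of a power series at $0$ by $k+1$. So we fix $f\neq0$ from now on, and put $W=X-Y_f$.

Choose a basis $f,s_1,\dots,s_N$ of $V^*$. The functions $z_i=s_i/f$ embed $W$ as a smooth closed subvariety of $\C^N$. The map $p\mapsto p/f^k$ identifies $\Sym^kV^*$ with the polynomials of degree at most $k$ in $z_1,\dots,z_N$. The ideal $J\subset\C[z]$ of $W$ consists of the $p/f^k$ with $p\in I$ homogeneous of degree $k$.

We write $\cO$ and $\Omega^j$ for the sheaves of \emph{holomorphic} functions and $j$-forms. Their spaces of global sections are Fr\'echet spaces under locally uniform convergence. Since $1/f$ trivializes $\omega_W$, we have $\Omega^n(W)=\cO(W)\cdot f^{-1}$.

Cartan's Theorem B \cite[Chapter VII]{Hormander} says that a coherent analytic sheaf on a closed complex submanifold of $\C^N$ has no higher cohomology. In particular, taking global sections of such sheaves is exact. We need three standard consequences; the third is due to Serre \cite{Serre}.

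\begin{lem}\label{stein}
\begin{enumerate}
\item[(a)] Restriction $\cO(\C^N)\to\cO(W)$ is onto, with kernel $J\cdot\cO(\C^N)$.
\item[(b)] Every element of $\Omega^{n-1}(W)$ is a finite sum of forms $\iota_x\eta$, with $x\in\fg$ and $\eta\in\Omega^n(W)$.
\item[(c)] The natural map $\Omega^n(W)/d\Omega^{n-1}(W)\to H^n_{dR}(W)$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $W$ is smooth, generators $q_1,\dots,q_m$ of $J$ have Jacobian rank $N-n$ along $W$, so they generate its analytic ideal sheaf. Take global sections of the resulting exact sequence $\cO_{\C^N}^m\to\cO_{\C^N}\to\cO_W\to0$.

(b) Since $G$ acts transitively, $\fg$ spans every tangent space of $W$. Hence contraction $\fg\otimes\Omega^n_W\to\Omega^{n-1}_W$ is a surjection of vector bundles. Take global sections.

(c) By the holomorphic Poincar\'e lemma and Theorem B, $\Omega^\bullet_W$ is an acyclic resolution of $\C$, as is the smooth de Rham complex containing it.
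\end{proof}

Taylor polynomials are dense in $\cO(\C^N)$. So by (a), the forms $p/f^{k+1}$, with $k\geq0$ and $p\in\Sym^kV^*$, make up a dense subspace of $\Omega^n(W)$.

\begin{prop}\label{functional}
For each $u\in\Sol_f$ there is a unique continuous linear functional $\lambda_u$ on $\Omega^n(W)$ such that
\begin{equation}\label{moments}
(p(\partial)u)(f)=(-1)^kk!\;\lambda_u\Big(\frac p{f^{k+1}}\Big),\qquad p\in\Sym^kV^*,\ k\geq0.
\end{equation}
The map $u\mapsto\lambda_u$ is linear and injective.
\end{prop}

\begin{proof}
Uniqueness and linearity follow from density. The map is injective because \eqref{moments} recovers the Taylor series of $u$. It remains to construct $\lambda_u$.

Define a linear functional $\ell$ on $\C[z]$ by
\begin{equation}\label{ell}
\ell(p/f^k)=\frac{(-1)^k}{k!}(p(\partial)u)(f),\qquad p\in\Sym^kV^*.
\end{equation}
We must check that replacing $(p,k)$ by $(fp,k+1)$ does not change the right side. By \eqref{euler}, the germ $v=p(\partial)u$ is homogeneous of degree $-k-1$. Thus $(\partial_fv)(f)=(Ev)(f)=-(k+1)v(f)$, which is the required identity. By \eqref{ideal}, we have $\ell(J)=0$.

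Next write $u(f+\sum t_is_i)=\sum_\alpha c_\alpha t^\alpha$. This series converges near $0$, so $|c_\alpha|\leq Cr^{|\alpha|}$ for some $C,r>0$. Taking $p=s^\alpha$ in \eqref{ell} gives
$$
|\ell(z^\alpha)|=\frac{\alpha!}{|\alpha|!}\,|c_\alpha|\leq Cr^{|\alpha|}.
$$
Let $\phi=\sum b_\alpha z^\alpha$ be entire, and let $\|\phi\|$ be its maximum modulus on the polydisc $|z_i|\leq2r$. By Cauchy's inequalities,
$$
\sum_\alpha|b_\alpha\,\ell(z^\alpha)|\leq C\|\phi\|\sum_\alpha2^{-|\alpha|}=2^NC\|\phi\|.
$$
Hence $\ell(\phi)=\sum b_\alpha\ell(z^\alpha)$ extends $\ell$ continuously to $\cO(\C^N)$.

By continuity, the extension vanishes on $J\cdot\cO(\C^N)$. By Lemma \ref{stein}(a) it descends to $\cO(W)$, where it is continuous by the open mapping theorem. Put $\lambda_u(\phi/f)=\ell(\phi)$ for $\phi\in\cO(W)$.
\end{proof}

\section{From analytic functionals to de Rham cohomology}

We now bring in equation \eqref{symmetry}, and prove Theorem \ref{main}.

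\begin{lem}\label{exact}
For $u\in\Sol_f$, the functional $\lambda_u$ vanishes on $d\Omega^{n-1}(W)$.
\end{lem}

\begin{proof}
Let $x\in\fg$ and $p\in\Sym^kV^*$. From $[\partial_h,\theta_x]=\partial_{xh}$ we get
$$
p(\partial)\theta_x=(xp)(\partial)+\theta_x\,p(\partial).
$$
Apply both sides to $u$ and evaluate at $f$, where the vector field $\theta_x$ equals $\partial_{xf}$. By \eqref{symmetry}, \eqref{moments} and the Leibniz rule,
\begin{equation}\label{key}
\begin{aligned}
0&=\big((xp)(\partial)u\big)(f)+\big(\partial_{xf}\,p(\partial)u\big)(f)\\
&=(-1)^kk!\;\lambda_u\Big(\frac{xp}{f^{k+1}}-(k+1)\frac{(xf)\,p}{f^{k+2}}\Big)\\
&=(-1)^kk!\;\lambda_u\Big(L_x\frac p{f^{k+1}}\Big).
\end{aligned}
\end{equation}
The differential operator $L_x$ is continuous on $\Omega^n(W)$, so by density $\lambda_u(L_x\eta)=0$ for all $\eta\in\Omega^n(W)$. Since $d\eta=0$, Cartan's formula reads $L_x\eta=d\iota_x\eta$. By Lemma \ref{stein}(b), these forms span $d\Omega^{n-1}(W)$.
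\end{proof}

The next lemma is known \cite{LSY}\cite{LY}, apart from its phrasing in terms of $\lambda_u$. We include the proof.

\begin{lem}\label{periods}
For an $n$-cycle $\gamma$ in $W$, we have $\Pi_\gamma\in\Sol_f$ and $\lambda_{\Pi_\gamma}=\int_\gamma$.
\end{lem}

\begin{proof}
The germ $\Pi_\gamma$ is homogeneous of degree $-1$, which is \eqref{euler}. Differentiating under the integral sign gives, for $p\in\Sym^kV^*$ and $x\in\fg$,
$$
(p(\partial)\Pi_\gamma)(g)=(-1)^kk!\int_\gamma\frac p{g^{k+1}},\qquad
(\theta_x\Pi_\gamma)(g)=-\int_\gamma\frac{xg}{g^2}=\int_\gamma d\iota_x\frac1g=0.
$$
The second formula is \eqref{symmetry}. The first gives \eqref{ideal}, since $I$ is spanned by homogeneous polynomials vanishing on $X$. At $g=f$ it also shows that the continuous functional $\int_\gamma$ satisfies \eqref{moments}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{stein}(c), \ref{exact} and \ref{periods}, we have linear maps
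$$
H_n(W,\C)\xrightarrow{\ \gamma\,\mapsto\,\Pi_\gamma\ }\Sol_f\xrightarrow{\ u\,\mapsto\,\lambda_u\ }H^n_{dR}(W)^*
$$
whose composite is $\gamma\mapsto\int_\gamma$. The composite is an isomorphism by de Rham's theorem, the Betti numbers of an algebraic variety being finite. The second map is injective by Proposition \ref{functional}. Therefore both maps are isomorphisms.
\end{proof}

\begin{rem}
Lemma \ref{stein}(b) takes the place of hypothesis \eqref{hypothesis}. That hypothesis asks for such a decomposition with control of the pole orders along $Y_f$, and the argument above needs no such control. Homogeneity was used only to know that $\omega_X^{-1}$ is very ample and that $\fg$ spans the tangent spaces of $W$. So the theorem holds at $f$ for any connected projective $G$-manifold with these two properties, where $G$ is any complex Lie group acting naturally on $\omega_X^{-1}$.
\end{rem}

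In \cite{BHLSY}, $H^n_{dR}(W)$ is computed with algebraic forms, and formal solutions are considered too. Grothendieck's comparison theorem \cite{Grothendieck} states that the complex of algebraic forms on a smooth affine complex variety computes its de Rham cohomology. We use it only for the following complement.

\begin{cor}\label{formal}
Every formal power series solution at $f$ converges, and $\Sol_f$ is dual to the algebraic de Rham cohomology $H^n_{alg}(W)$.
\end{cor}

\begin{proof}
The second assertion follows from Theorem \ref{main} and the comparison theorem. Now let $u$ be a formal solution. Formula \eqref{ell} still defines a functional on $\C[z]/J$, hence a functional $\lambda_u$ on the algebraic $n$-forms of $W$, and $\lambda_u$ determines $u$. The computation \eqref{key} is unchanged, and Lemma \ref{stein}(b) holds for algebraic forms because $W$ is affine. So the formal solutions inject into $H^n_{alg}(W)^*$. This space has the same finite dimension as the subspace $\Sol_f$ of convergent ones.
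\end{proof}

\section{Solutions vs.\ periods of the hypersurfaces}

Suppose that $Y_f$ is smooth. A cycle $\delta\in H_{n-1}(Y_f,\C)$ deforms to a cycle $\delta_g$ in $Y_g$ for $g$ near $f$. The period integrals of the CY family are the germs $g\mapsto\int_{\delta_g}\Res(1/g)$ \cite{LY}.

\begin{proof}[Proof of Corollary \ref{complete}]
Consider the Gysin exact sequence with complex coefficients (see \cite[\S6.1]{Voisin}),
$$
H_{n-1}(Y_f)\xrightarrow{\ T\ }H_n(W)\longrightarrow H_n(X)\xrightarrow{\ \cap\,Y_f\ }H_{n-2}(Y_f),
$$
where $T\delta$ is the tube over $\delta$. The residue formula gives
$$
\Pi_{T\delta}(g)=2\pi i\int_{\delta_g}\Res(1/g).
$$
So under the isomorphism of Theorem \ref{main}, the period integrals correspond to the image of $T$. Their codimension in $\Sol_f$ is therefore the dimension of the kernel of the last arrow.

By the Lefschetz hyperplane theorem, $H_{n-2}(Y_f)\cong H_{n-2}(X)$. Poincar\'e duality then identifies this kernel with the kernel of cup product with $c_1(X)$ from $H^n(X)$ to $H^{n+2}(X)$. This is $H^n(X)_{prim}$, which vanishes for $X=\PP^n$, $n\geq1$.
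\end{proof}

\end{document}
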